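\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\title{Projection Operators of Chebyshev Sets in Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\UC}{\operatorname{UC}_{\N^\N}}
\newcommand{\Cheb}{\operatorname{Cheb}}
\newcommand{\leqW}{\leq_{\mathrm W}}
\newcommand{\equivW}{\equiv_{\mathrm W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\begin{abstract}
A subset of a Hilbert space is Chebyshev if every point has exactly one nearest
point in it. Nonconvex Chebyshev sets in $\ell_2$ have recently been shown to
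exist. We study which maps their projection operators can be. We give a
necessary and sufficient condition for a map defined on a compact subset of
$\ell_2$ to extend to the projection onto a Chebyshev set. We show that every
bounded Borel function occurs as a coordinate of such a projection along a line
segment. We also prove that projecting onto Chebyshev sets is Weihrauch
equivalent to unique choice on Baire space, whether the set is given by positive
information, by total information or by its distance function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finding the point of a closed set that is nearest to a given point is one of the
basic operations of geometry and approximation theory. Gherardi, Marcone and
Pauly \cite{GMP} located this operation in the Weihrauch lattice for subsets of
$\R^n$. With total information on the set, it has the degree of LLPO when $n=1$
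and of Weak K\H{o}nig's Lemma when $n\geq2$. In both cases the difficulty lies in
choosing among several nearest points. It is natural to ask what remains when
there is never a choice to make.

A set $C$ in which every point $x$ of the space has exactly one nearest point
$P_C(x)$ is called a \emph{Chebyshev set}. By a classical theorem of Bunt and
Motzkin, the Chebyshev sets of $\R^n$ are the nonempty closed convex sets. For
convex $C$, in any Hilbert space, $P_C$ is $1$-Lipschitz and can be computed from
the distance function of $C$ (see \cite{Neu} for projections onto convex sets in
computable analysis).

Efimov and Stechkin, and Klee \cite{Klee}, asked whether Chebyshev sets are
convex also in infinite dimension. They are if they are weakly closed, or if
$P_C$ is continuous \cite{Klee,Asp}; see the surveys \cite{BV,FM}. Johnson
\cite{Joh}, with a correction by Jiang \cite{Jia}, found a nonconvex one in an
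incomplete inner product space. The recent preprint \cite{NCS} settles the
question by constructing a nonconvex Chebyshev set in $\ell_2$. So there are
discontinuous Chebyshev projections. Which maps can they be, and how hard are
they to compute?\smallskip

Our main theorem says that on a compact set they are subject to two elementary
restrictions and to no others. A sequence $(a_n)_n$ in $A$ is \emph{minimizing}
for $x$ if $|x-a_n|$ tends to the distance from $x$ to $A$.

\begin{theorem}\label{main}
Let $X\subseteq\ell_2$ be nonempty and compact, let $p:X\to\ell_2$ be any map,
and let $A$ be the closure of $p(X)$. There is a Chebyshev set $C\subseteq\ell_2$
with $P_C|_X=p$ if and only if
\begin{enumerate}[(i)]
\item for every $x\in X$, the point $p(x)$ is the only point of $A$ nearest to $x$;
\item $p(x)=p(x')$ whenever some sequence in $A$ is minimizing for both $x$ and $x'$.
\end{enumerate}
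\end{theorem}

If $p$ is continuous, then $A$ is compact and the two conditions reduce to
\[
|x-p(x)|<|x-p(x')|\quad\text{whenever }p(x)\neq p(x').
\]
The existence of a nonconvex Chebyshev set is the case of two points: for a unit
vector $e$, the map $\pm e/2\mapsto\pm e$ satisfies this condition and is not
$1$-Lipschitz.

Discontinuous data lead to two further results. First, for every bounded Borel
function $f:[0,1]\to\R$ there is a Chebyshev set $C$ with
$\ip{P_C(se_0)}{e_1}=f(s)$ for all $s\in[0,1]$, where $e_0,e_1$ are orthonormal.
Second, projecting onto Chebyshev sets has the Weihrauch degree of unique choice
on Baire space, $\UC$. In particular, every hyperarithmetic set is computed by
the point nearest to the origin in some Chebyshev set with computable distance
function. Table \ref{table} compares this with the classical cases.

\begin{table}[h]
\begin{tabular}{|l|l|l|l|c|}
\hline
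\textbf{Sets} & \textbf{Space} & \textbf{Projection} & \textbf{Degree} & \textbf{Reference}\\
\hline\hline
convex & $\R^n$, $\ell_2$ & $1$-Lipschitz & computable & classical\\
\hline
Chebyshev & $\R^n$ & $1$-Lipschitz & computable & classical\\
\hline
Chebyshev & $\ell_2$ & Borel, of unbounded class & $\equivW\UC$ & \ref{degree}, \ref{baire}\\
\hline
\end{tabular}\medskip
\caption{Projection operators when the set is given by its distance
function.\label{table}}
\end{table}

Following Asplund \cite{Asp}, we encode a set by a convex function. The set is
Chebyshev when each subdifferential that enters a certain ball meets its sphere
exactly once. We achieve this by adding infinitely many kinks to a convex
function. Each kink is placed where the earlier ones are inactive, and points in
a direction of ever higher frequency. The use of ever new directions to supply
missing nearest points goes back to \cite{Joh}. We know \cite{NCS} only through
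its statement of results. Nothing below depends on it, and we claim no priority
for the existence of nonconvex Chebyshev sets or for any device the two
constructions may share.\smallskip

Section \ref{sec:notation} fixes the terminology. Section \ref{sec:kinks}
constructs the kinks. Section \ref{sec:extension} proves a general extension
theorem and derives Theorem \ref{main}. Section \ref{sec:degree} determines the
Weihrauch degree, and Section \ref{sec:borel} contains the application to Borel
functions.

\section{Convexity and computability: notation and terminology}\label{sec:notation}

Throughout, $H$ is a real separable infinite-dimensional Hilbert space with norm
$|\cdot|$, and $B(x,r)$ is an open ball of $H$, empty if $r=0$. For Fenchel
duality, subdifferentials and Moreau envelopes we refer to \cite{BC}.

\subsection{Sets as convex functions}
For a nonempty bounded closed set $A$ with distance function $d_A$, put
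\[
\varphi_A(x):=\sup_{a\in A}\big(\ip xa-\tfrac12|a|^2\big)=\tfrac12\big(|x|^2-d_A(x)^2\big).
\]
This function is convex and Lipschitz.

\begin{fact}\label{fact:near}
The points of $\partial\varphi_A(x)$ at distance $d_A(x)$ from $x$ are exactly
the points of $A$ nearest to $x$.
\end{fact}
\begin{proof}
A nearest point attains the supremum, so it is a subgradient. Conversely, if
$t\in\partial\varphi_A(x)$, then
\[
d_A(t)^2=|t|^2-2\varphi_A(t)\leq|t|^2-2\varphi_A(x)-2\ip t{t-x}=d_A(x)^2-|t-x|^2 .\qedhere
\]
\end{proof}

The next lemma is our way of recognizing Chebyshev sets.

\begin{lemma}\label{criterion}
Let $\Psi:H\to\R\cup\{\infty\}$ be proper, convex and lower semicontinuous, with
finite continuous conjugate $G$. Put $\varrho(x):=\sqrt{(|x|^2-2\Psi(x))_+}$.
Suppose that whenever $\partial\Psi(x)$ meets $B(x,\varrho(x))$, it contains
exactly one point of the sphere of this ball. Then
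$C:=\{t: G(t)\leq\frac12|t|^2\}$ is a Chebyshev set, and
\begin{equation}\label{dist}
\tfrac12\big(d_C(x)^2-|x|^2\big)=\min_{t\in H}\Big(\max\{G(t),\tfrac12|t|^2\}-\ip xt\Big).
\end{equation}
\end{lemma}
\begin{proof}
Fix $x$ and let $J(t)$ be the function minimized in \eqref{dist}. It is convex,
continuous and coercive, so its minimizers form a nonempty convex set
$\mathcal M$. On $C$ we have $J(t)=\frac12(|x-t|^2-|x|^2)$. It therefore suffices
to show that $\mathcal M\cap C$ is a singleton.

If $\mathcal M\subseteq C$, then $\mathcal M$ is a convex subset of a sphere,
hence a singleton. Otherwise take $t_0\in\mathcal M\setminus C$. Near $t_0$ the
function $J$ equals $G-\ip x\cdot$, so $t_0$ is a global minimizer of the latter.
Its global minimizers are the points of $\partial\Psi(x)$. Hence
\[
\mathcal M=\{t\in\partial\Psi(x):G(t)\geq\tfrac12|t|^2\}.
\]
For $t\in\partial\Psi(x)$ we have $2G(t)-|t|^2=|x|^2-2\Psi(x)-|t-x|^2$. Thus
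$t_0\in B(x,\varrho(x))$, and $\mathcal M\cap C$ is the intersection of
$\partial\Psi(x)$ with the sphere. This is a singleton by hypothesis.
\end{proof}

\subsection{Representations}
We use the standard notions of computable analysis \cite{Wei}. Points of $H$ have
the Cauchy representation. For a nonempty closed set we consider four kinds of
names \cite{BP}:
\begin{itemize}
\item \emph{positive}: a list of the rational open balls that meet the set, or
equivalently a dense sequence in it;
\item \emph{negative}: a list of rational open balls whose union is its complement;
\item \emph{total}: a positive name together with a negative name;
\item \emph{distance}: a name of its distance function.
\end{itemize}
A total name can be computed from a distance name. We write $\Cheb^+$, $\Cheb^-$,
$\Cheb$ and $\Cheb^d$ for the map $(x,C)\mapsto P_C(x)$ on Chebyshev sets
$C\subseteq\ell_2$, with these four representations respectively.

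\subsection{Weihrauch reducibility and unique choice}
We write $f\leqW g$ if $f$ can be computed with a single application of $g$, and
$\equivW$ for the induced equivalence; see \cite{BGP}. The problem $\UC$ takes a
tree on $\N$ with exactly one infinite path and returns that path. Kihara,
Marcone and Pauly \cite{KMP} studied it as a counterpart of arithmetical
transfinite recursion. They proved that it is Weihrauch equivalent to finding
the element of a singleton in $\N^\N$ given by a $\Sigma^1_1$ code.

\section{Convex functions with prescribed kinks}\label{sec:kinks}

In this section $H=L^2(0,1)$. Let $Y:=L^2((0,1),s\,ds)$, with norm $\|\cdot\|$
and inner product $(\cdot,\cdot)$. Then $H$ is a dense subspace of $Y$ and
$\|y\|\leq|y|$. We set $|y|=\infty$ for $y\in Y\setminus H$.

Gradients, Hessians and subdifferentials of functions on $Y$ are taken with
respect to $(\cdot,\cdot)$. The point of using two norms is that a gradient can
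be tiny in $Y$ and large in $H$. We put $q(y):=\frac12\|y\|^2$. We also fix a
smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac14]$ and $0$ on
$[\frac12,\infty)$.

The following function $E(w,\sigma)$ is the model for one kink at scale $\sigma$.
The symbol $\nabla$ refers to the variable $w$.

\begin{lemma}\label{profile}
Let $0<r<\rho$ and $L>0$. There are constants $M>0$ and
$0<\theta\leq\min\{L/8,\rho-r\}$, and a smooth function
$E:Y\times(0,\frac12)\to\R$, with the following properties.
\begin{enumerate}[(E1)]
\item $\|\nabla^2E\|\leq\frac18$, and
\[
|E|\leq M\sigma,\quad \|\nabla E\|\leq M\sqrt\sigma,\quad|\partial_\sigma E|\leq M,\quad
\|\nabla\partial_\sigma E\|\leq \frac M{\sqrt\sigma},\quad|\partial^2_\sigma E|\leq\frac M\sigma .
\]
\item At each $(w,\sigma)$ we have $\nabla E=a+bw$ with $a\in H$,
$b\in L^\infty(0,1)$, $|a|\leq L$ and $\|b\|_\infty\leq\frac18$. If $|w|\leq4L$,
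then $|a|=L$.
\item If $\rho\leq|w|\leq4L$ and $E(w,\sigma)\geq0$, then
$\ip{\nabla E}w\geq4L\theta$.
\item If $|w|<r$, then $E(w,\sigma)>0$ for all sufficiently small $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f:\R\to[-1,1]$ be smooth, equal to $1$ up to $r^2$ and to $-1$ from
$(r^2+\rho^2)/2$ on. Let $N_f\geq1$ bound $|f(t)|+(1+t)|f'(t)|+t|f''(t)|$ for
$t\geq0$. The constants $c,c'>0$, $K\geq1$ and $0<\eta\leq\frac14$ are chosen
below.

Let $\nu$ be smooth, supported in $[1-\eta,1+\eta]$, with $\int\nu^2=1$. Write
$\xi=s/\sigma$ and $\nu_\sigma(s):=\sigma^{-1/2}\nu(\xi)$, so that
$|\nu_\sigma|=1$. Define
\[
\alpha:=\int\xi\,\nu_\sigma w\,ds,\qquad
\beta:=\int\xi\,\chi(\xi)w^2\,ds,\qquad
\gamma:=\int(1-\chi(\xi))w^2\,ds,
\]
\[
V:=L\alpha+c\beta+c'f(\gamma),\qquad Z:=\chi\big((\beta+\gamma)/K\big),\qquad E:=\sigma ZV .
\]
These are smooth functions of $(w,\sigma)\in Y\times(0,\frac12)$. We have
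$1-\chi(\xi)\leq4\xi$, $|\alpha|\leq2\sqrt\gamma$, and
\begin{equation}\label{mass}
\int\min\{\xi,1\}\,w^2\,ds\leq\beta+\gamma\leq|w|^2 .
\end{equation}
As $E$ vanishes where $\beta+\gamma\geq K/2$, all estimates are needed only where
$\beta+\gamma\leq K$.

\emph{Derivatives in $w$.} Let $D$ denote the derivative in a direction $e$ with
$\|e\|=\sqrt\sigma$. Then $D^2\alpha=0$ and, by the Cauchy--Schwarz inequality,
\[
|D\alpha|\leq2,\quad|D\beta|\leq2\sqrt\beta,\quad|D\gamma|\leq4\sqrt\gamma,\quad
|D^2\beta|\leq2,\quad|D^2\gamma|\leq8 .
\]
Put $\Delta:=c+c'N_f+L/\sqrt K$. It follows that
\[
|V|\leq2\Delta K,\qquad|DV|\leq4\Delta\sqrt K,\qquad|D^2V|\leq16\Delta .
\]
Also $DZ=O(K^{-1/2})$ and $D^2Z=O(K^{-1})$, with constants depending only on
$\chi$. Moreover
\[
\nabla(\sigma\alpha)=\nu_\sigma,\qquad\nabla(\sigma\beta)=2\chi(\xi)w,\qquad
\nabla(\sigma\gamma)=2\xi^{-1}(1-\chi(\xi))w .
\]
So there is $C_0\geq1$, depending only on $\chi$, such that
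\[
\|\nabla^2E\|\leq C_0\Delta\quad\text{and}\quad\nabla E=ZL\nu_\sigma+bw\ \text{ with }\ \|b\|_\infty\leq C_0\Delta .
\]

Take $c:=1/(24C_0)$ and $K:=\max\{1,L^2/c^2\}$. Take $c'$ so small that
$c'N_f\leq c$ and $18c'N_f\leq c(\rho^2-r^2)$. Then $C_0\Delta\leq\frac18$. Put
\[
\eta:=\min\{1/4,\;c'/(8L^2)\},\qquad\theta:=\min\{L/8,\;\rho-r,\;c'/(8L)\}.
\]
If $|w|\leq4L$, then $\beta+\gamma<K/4$ by \eqref{mass}, so $Z=1$ near $w$. This
proves (E2) and the first bound of (E1).

\emph{Derivatives in $\sigma$.} Apply $\sigma\partial_\sigma$ at most twice to
$\alpha$, $\beta$ or $\gamma$. The result has one of two forms:
$\sigma^{-1/2}\int\psi(\xi)w\,ds$ with $\psi$ smooth and supported in
$[\frac34,\frac54]$, or $\int\psi(\xi)w^2\,ds$ with
$\psi(\xi)=O(\min\{\xi,1\})$. By \eqref{mass}, where $\beta+\gamma\leq K$ these
expressions are bounded and their gradients have norm $O(\sigma^{-1/2})$. The
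chain rule gives the rest of (E1) for a suitable $M$.

\emph{Proof of (E3).} Let $P:=\int\chi(\xi)w^2\,ds=|w|^2-\gamma$, and note that
$\beta\leq P$. Since $Z=1$ near $w$,
\[
\ip{\nabla E}w\geq L\ip{\nu_\sigma}w+2cP-8c'\gamma|f'(\gamma)| .
\]
We have $|\ip{\nu_\sigma}w-\alpha|\leq\eta|w|\leq4L\eta$, and $V\geq0$ gives
$L\alpha\geq-cP-c'f(\gamma)$. Therefore
\[
\ip{\nabla E}w\geq cP-c'f(\gamma)-8c'\gamma|f'(\gamma)|-c'/2 .
\]
If $\gamma\geq(r^2+\rho^2)/2$, then $f(\gamma)=-1$ and $f'(\gamma)=0$. Otherwise
$cP\geq c(\rho^2-r^2)/2\geq9c'N_f$. In both cases the right-hand side is at least
$c'/2\geq4L\theta$.

\emph{Proof of (E4).} If $|w|<r$, then $f(\gamma)=1$, so $V\geq L\alpha+c'$. As
$\sigma\to0$ we have $\alpha\to0$, because $\nu_\sigma$ is supported in
$(0,2\sigma)$ and $w\in H$. The function $Z$ need not equal $1$ if $r$ is large
compared with $L$, so we enlarge $K$ to exceed $4r^2$. This only decreases
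$\Delta$, and it gives $Z=1$ by \eqref{mass}.
\end{proof}

We say that a segment \emph{crosses} an open ball of $H$ if one endpoint lies in
the ball and the other lies in $H$ outside the closed ball. Such a segment meets
the sphere exactly once.

\begin{proposition}\label{kinks}
Let $W\subseteq Y\times\R$ be open, and let $\zeta:W\to H$ and $R:W\to[0,\infty)$
be continuous. Put $\mathcal B(y,v):=B(\zeta(y,v),R(y,v))$. There is a continuous
convex $u:Y\to\R$ with $q\leq u\leq q+1$ and the following property. Whenever
$(y,u(y))\in W$ and $\partial u(y)$ meets $\mathcal B(y,u(y))$, the set
$\partial u(y)$ is a segment that crosses this ball.
\end{proposition}
\begin{proof}
\emph{Step 1: patches.} Consider tuples $(r,\rho,L,\delta,z,y_0)$, where $r<\rho$,
$L$ and $\delta$ are positive rationals and $z,y_0$ are rational step functions.
Let $E,M,\theta$ be given by Lemma \ref{profile} for $r,\rho,L$. The tuple is a
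\emph{patch} if every $(y,v)$ with $\|y-y_0\|\leq2\delta$ and
$|v-q(y)|\leq\delta$ lies in $W$ and satisfies
\begin{equation}\label{patch}
|\zeta(y,v)-z|<\theta,\qquad\rho+\theta<R(y,v)<L/8 .
\end{equation}
The patch \emph{serves} $y$ if $\|y-y_0\|<\delta$ and $|y-z|<r$.

Call $y$ \emph{needy} if $(y,q(y))\in W$ and $y\in\mathcal B(y,q(y))$. Every
needy $y$ is served by some patch. Indeed, with $\zeta$ and $R$ evaluated at
$(y,q(y))$, choose $|y-\zeta|<r<\rho$ with $2\rho-r<R<L/8$. Then choose $z$ close
to $\zeta$, and finally $\delta$ and $y_0$ by continuity.

Fix a list of patches, indexed by $k\geq1$, such that every needy point is served
by a patch that occurs infinitely often. Idle entries are allowed in the list.

\emph{Step 2: the functions $h_k$.} Let $h_0:=-1$. Given $h_{k-1}$, let
$U_k:=\{h_{k-1}<0\}$. With the data of the $k$-th patch, put
\[
\kappa(y):=(M+1)\big(1-\chi(\|y-y_0\|^2/4\delta^2)\big).
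\]
For $y\in U_k$ put
\[
\sigma_k(y):=\eps_k\,h_{k-1}(y)^2,\qquad
h_k(y):=E(y-z,\sigma_k(y))-\sigma_k(y)\kappa(y),
\]
and let $h_k:=0$ off $U_k$. At an idle entry use $E=0$, $\kappa=1$, $z=0$ and
$\delta=L=\theta=1$. Note that $U_{k+1}\subseteq U_k$. If $y\in U_k$ and
$h_k(y)\geq0$, then the entry is not idle, $E\geq0$ there, and
$\|y-y_0\|\leq2\delta$.

We claim that $0<\eps_k<2^{-k}$ can be chosen so that on $U_k$, with $w:=y-z$,
\begin{gather}
|h_k|\leq\min\{\delta,2^{-k}\}\,h_{k-1}^2,\qquad
\|\nabla h_k\|\leq2^{-k}|h_{k-1}|,\qquad\|\nabla^2h_k\|\leq\tfrac12,\label{h1}\\
\nabla h_k(y)=(\nabla E)(w,\sigma_k(y))+a'+b'w,\qquad|a'|+4L\|b'\|_\infty\leq\theta/2 .\label{h2}
\end{gather}
Here $a'\in H$ and $b'\in L^\infty(0,1)$ depend on $y$.

Write $g=h_{k-1}$, $\eps=\eps_k$ and $\sigma=\eps g^2$. By induction $g$ is smooth
on $U_k$, where $|g|$, $\|\nabla g\|$ and $\|\nabla^2g\|$ are at most $1$. Hence
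$\|\nabla\sigma\|\leq2\sqrt{\eps\sigma}$ and $\|\nabla^2\sigma\|\leq4\eps$. The
function $\kappa$ and its first two derivatives are bounded. So
$E(y-z,\sigma)-\sigma\kappa(y)$, as a function of independent variables $y$ and
$\sigma$, obeys the displayed bounds of (E1) with some constant $M'$. Its Hessian
in $y$ has norm at most $\frac18+M'\sigma$. The chain rule gives
$|h_k|\leq M'\eps g^2$, $\|\nabla h_k\|\leq3M'\sqrt\eps\,|g|$ and
\[
\|\nabla^2h_k\|\leq\tfrac18+M'\eps+2\frac{M'}{\sqrt\sigma}\,2\sqrt{\eps\sigma}
+\frac{M'}\sigma\,4\eps\sigma+4M'\eps .
\]
This proves \eqref{h1} for small $\eps$.

The error term in \eqref{h2} is
$-\sigma\nabla\kappa+2\eps g\,(\partial_\sigma E-\kappa)\nabla g$. Both
$\nabla\kappa$ and $\nabla g$ have the form $a+bw$, with $|a|$ and $\|b\|_\infty$
bounded independently of $y$. For $\nabla g$ this follows from (E2) and
\eqref{h2} at the previous stage. So \eqref{h2} also holds for small $\eps$.

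\emph{Step 3: the function $u$.} By \eqref{h1} and induction, $h_k$ is $C^1$ on
all of $Y$, with zero gradient off $U_k$. Its gradient is $\frac12$-Lipschitz: a
segment not contained in $U_k$ can be split at its first and last points outside
$U_k$. Hence $q+h_k$ is convex. Moreover $|h_k|\leq2^{-k}$, and $h_k$ is
$2^{-k}$-Lipschitz. Put
\[
N:=\sup_{k\geq1}h_k,\qquad u:=q+N .
\]
Then $u$ is continuous and convex, and $0\leq N\leq1$. Fix $y$ with
$(y,u(y))\in W$, and let $\mathcal B=B(\zeta,R)$ be the ball at this point.

\emph{Step 4: points with $h_k(y)<0$ for all $k$.} Here $N(y)=0$. For each $n$,
the functions $h_1,\dots,h_n$ are negative near $y$, so that
$0\leq N\leq2^{-n}\|\cdot-y\|$ near $y$. Thus $\partial u(y)=\{y\}$.

If $y$ were in $\mathcal B$, it would be needy. Some patch serving $y$ would then
be used for infinitely many $k$. For these $k$ we have $\kappa(y)=0$, and
$\sigma_k(y)\to0$. By (E4), $h_k(y)>0$ for one of them, a contradiction. So
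$\partial u(y)$ misses $\mathcal B$.

\emph{Step 5: all other points.} Let $k$ be least with $h_k(y)\geq0$, so that
$y\in U_k$. For $j>k$, the function $h_j$ vanishes where $h_k\geq0$ and satisfies
$|h_j|\leq h_k^2$ elsewhere. Hence on $U_k$
\[
(h_k)_+\leq N\leq(h_k)_++(h_k)_-^2 .
\]
Put $n:=\nabla h_k(y)$. Then $\partial u(y)=\{y+n\}$ if $h_k(y)>0$, and
$\partial u(y)=[y,y+n]$ if $h_k(y)=0$.

Since $0\leq N(y)=h_k(y)\leq\delta$ and $\|y-y_0\|\leq2\delta$, the ball
$\mathcal B$ satisfies \eqref{patch} for the $k$-th patch. In particular
$\mathcal B\subseteq B(z,L/4)$. It suffices to show that $[y,y+n]$ either misses
or crosses $\mathcal B$, and that $y+n\notin\mathcal B$. Let $w:=y-z$. There are
three cases.

If $4L<|w|\leq\infty$, then (E2) and \eqref{h2} give
$|w+\lambda n|\geq\frac34|w|-2L\geq L$ for $\lambda\in[0,1]$. So the segment
misses $\mathcal B$.

If $|w|\leq4L$ and $y\notin\mathcal B$, then $|w|\geq\rho$ by \eqref{patch}. We
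have $|a'+b'w|\leq\theta/2$ and $|n|\leq2L$. By (E3),
\[
\ip n{y-\zeta}\geq4L\theta-\tfrac\theta2\cdot4L-2L\theta=0 .
\]
So the distance from $\zeta$ does not decrease along the segment, which again
misses $\mathcal B$.

If $y\in\mathcal B$, then $|w|\leq L/4$. By (E2) and \eqref{h2},
$|n|\geq L-L/32-\theta/2>2R$. So $y+n$ is outside the closed ball, and the segment
crosses $\mathcal B$.
\end{proof}

\section{Extending projection operators}\label{sec:extension}

\subsection{The extension theorem}

\begin{definition}
A nonempty set $X\subseteq H$ is \emph{thin} if, for some linear isometry of $H$
onto $L^2(0,1)$, we have $\sup_{x\in X}\int x(s)^2s^{-1}ds<\infty$.
\end{definition}

\begin{fact}\label{thin}
Nonempty compact sets are thin. So are nonempty bounded subsets of a closed
subspace $H_0$ of infinite dimension and codimension.
\end{fact}
\begin{proof}
For the second claim, map $H_0$ onto $L^2(\frac12,1)$. For the first, let
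$(e_j)_j$ be an orthonormal basis. For $k\geq2$ choose $n_k$ such that
$\sum_{j\geq n_k}\ip x{e_j}^2\leq4^{-k}$ for all $x\in X$. Partition $\N$ into
infinite sets $I_1,I_2,\dots$ with $\min I_k\geq n_k$ for $k\geq2$. Map the closed
span of $\{e_j:j\in I_k\}$ onto $L^2(2^{-k},2^{1-k})$. Then
$\int x^2/s\leq2|x|^2+\sum_{k\geq2}2^{-k}$ on $X$.
\end{proof}

Prescribing the distance function of a set on $X$ may prescribe it at other
points as well, by the convexity of $\varphi_A$. The following hull accounts for
this.

\begin{definition}
Let $X$ and $A$ be nonempty and bounded, with $A$ closed. We let $\widehat X_A$
be the set of all $x$ such that $\ell(x)\leq\varphi_A(x)$ for every continuous
affine $\ell$ with $\ell\leq\varphi_A$ on $X$.
\end{definition}

Clearly $X\subseteq\widehat X_A$. By the separation theorem, $\widehat X_A$ is
contained in the closed convex hull of $X$.

We first make $\varphi_A$ smooth away from $\widehat X_A$, adding a real variable
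through which the kinks will act. Gluing convex functions by smoothed maxima is a
known technique; see \cite{Aza}.

\begin{lemma}\label{smooth}
Let $X$ and $A$ be as above, $\varphi:=\varphi_A$ and $v_0\in\R$. Let $\Omega$ be
the complement of $\widehat X_A\times(-\infty,v_0]$ in $H\times\R$. Then $\Omega$
is open, and there is a continuous convex function $S(x,v)$ on $H\times\R$,
nondecreasing in $v$, with the following properties.
\begin{enumerate}[(S1)]
\item $S(x,v)\geq\varphi(x)$, and $S(x,v)\geq\mu v-M(1+|x|)$ for some $\mu,M>0$.
\item At each point outside $\Omega$, the function $S-\varphi$ vanishes and has
Fr\'echet derivative zero.
\item On $\Omega$ we have $S>\varphi$, $S$ is $C^1$, and $\partial_vS>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $\lambda(x,v)=\ell(x)+\mu(v-v_0)$ \emph{admissible} if $\mu>0$ and $\ell$ is
continuous and affine with $\sup_X(\ell-\varphi)<0$. Every admissible $\lambda$
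satisfies $\lambda<\varphi$ off $\Omega$. At each point of $\Omega$ some
admissible $\lambda$ exceeds $\varphi$: take $\mu$ large if $v>v_0$, and $\mu$
small if $x\notin\widehat X_A$. So $\Omega$ is open. By the Lindel\"of property,
$\Omega=\bigcup_{n\geq1}\{\lambda_n>\varphi\}$ for some admissible $\lambda_n$. We
may assume that each of them occurs infinitely often.

Choose $\tau_n\in(0,1)$ so that $\tau_n(\lambda_n-\varphi)$ is
$2^{-n}$-Lipschitz and has absolute value at most $2^{-n}$ at the origin. Let
$\varphi_n$ be a Moreau envelope
\[
\varphi_n(x)=\min_e\big(\varphi(x+e)+|e|^2/2\epsilon_n\big).
\]
It is convex and $C^1$. As $\varphi$ is Lipschitz, we can take $\epsilon_n$ so
small that $\varphi-\tau_n/n\leq\varphi_n\leq\varphi$. Put
\[
g_n:=(1-\tau_n)\varphi_n+\tau_n\lambda_n,\qquad\omega_n:=2^{-n}\tau_n/n,
\]
\[
\Theta(x,v,c):=\sum_{n\geq1}2^{-n}\Big(1+\frac{g_n(x,v)-c}{\omega_n}\Big)_+^2,\qquad
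S(x,v):=\min\{c:\Theta(x,v,c)\leq1\}.
\]

If $c\geq\sup_ng_n$, then $\Theta\leq1$. If $\Theta\leq1$, then
$c\geq g_n-\tau_n/n$ for every $n$. So the minimum exists, and
\begin{equation}\label{squeeze}
\sup_n\tau_n(\lambda_n-\varphi-2/n)\leq S-\varphi\leq\sup_n\tau_n(\lambda_n-\varphi).
\end{equation}
The function $\Theta$ is convex and nondecreasing in $v$, hence so is $S$. By
\eqref{squeeze}, $S$ is bounded on bounded sets, hence continuous. The left
inequality of \eqref{squeeze} gives (S1), by letting $n\to\infty$ and by taking
$n=1$. It also gives $S>\varphi$ on $\Omega$.

Fix a point outside $\Omega$ and a number $m$. Near this point
$\lambda_n<\varphi$ for $n\leq m$. By \eqref{squeeze}, $S-\varphi$ is there at
most $2^{-m}$ times the distance to the point. This proves (S2).

Now let $(x,v)\in\Omega$. We have $S(x,v)>\varphi(x)$, and
$g_n+\omega_n\to\varphi$ uniformly on bounded sets. So near $(x,v,S(x,v))$ only
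finitely many terms of $\Theta$ are nonzero, and $\Theta$ is $C^1$. At this point
$\Theta=1$, by continuity and minimality. Some term is therefore positive, so
$\partial_c\Theta<0<\partial_v\Theta$. The implicit function theorem gives (S3).
\end{proof}

\begin{theorem}\label{extension}
Let $X\subseteq H$ be thin and let $A\subseteq H$ be nonempty, bounded and closed.
Suppose that every point of $\widehat X_A$ has exactly one nearest point in $A$.
Then there is a Chebyshev set $C\supseteq A$ such that, for every $x\in X$,
$P_C(x)$ is the point of $A$ nearest to $x$.
\end{theorem}
\begin{proof}
Identify $H$ with $L^2(0,1)$ as in the definition of thinness. Define $T:Y\to H$
by $(Ty)(s):=sy(s)$. This operator is injective with dense range. It satisfies
$|Ty|\leq\|y\|$, and $\ip t{Ty}=(t,y)$ for $t\in H$. Thinness says that
$X\subseteq T(Y)$ and that $v_0:=1+\sup_{x\in X}q(T^{-1}x)$ is finite.

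Let $\varphi$, $\Omega$ and $S$ be as in Lemma \ref{smooth}. On the open set
$W:=\{(y,v):(Ty,v)\in\Omega\}$ define the continuous maps
\begin{equation}\label{balls}
\zeta(y,v):=\frac{Ty-\nabla_xS}{\partial_vS},\qquad
R(y,v):=\frac{\sqrt{(|Ty|^2-2S)_+}}{\partial_vS}.
\end{equation}
Here $S$ and its derivatives are evaluated at $(Ty,v)$, and $\nabla_xS\in H$ is
the gradient in $H$. Let $u$ be given by Proposition \ref{kinks}. Put
\[
F(y):=S(Ty,u(y)),\qquad\Psi(Ty):=F(y),\qquad\Psi:=\infty\text{ off }T(Y).
\]

The function $F$ is convex and continuous on $Y$. By (S1),
\begin{equation}\label{coercive}
F(y)\geq\tfrac\mu2\|y\|^2-M(1+\|y\|).
\end{equation}
So the sublevel sets of $F$ are weakly compact, and $\Psi$ is lower
semicontinuous. Its conjugate
\[
G(t)=\sup_{y\in Y}\big((t,y)-F(y)\big)
\]
is bounded on bounded sets, hence continuous. Moreover
$\partial\Psi(Ty)=\partial F(y)\cap H$, and $\partial\Psi$ is empty off $T(Y)$. We
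check the hypothesis of Lemma \ref{criterion} at $x=Ty$.

Suppose first that $(x,u(y))\in\Omega$. By the chain rule,
\[
\partial F(y)=\nabla_xS+\partial_vS\cdot\partial u(y).
\]
By \eqref{balls}, the affine map $y'\mapsto\nabla_xS+\partial_vS\cdot y'$ sends
$\mathcal B(y,u(y))$ onto $B(x,\varrho(x))$. If $\partial\Psi(x)$ meets this ball,
then by Proposition \ref{kinks} it is a segment that crosses it.

Suppose next that $(x,u(y))\notin\Omega$. Then $x\in\widehat X_A$ and
$\Psi(x)=\varphi(x)$, so $\varrho(x)=d_A(x)$. As $u$ is locally Lipschitz, (S2)
shows that the directional derivatives satisfy $F'(y;e)=\varphi'(x;Te)$ for all
$e\in Y$. Since $T$ has dense range and $\varphi$ is Lipschitz,
$\partial\Psi(x)=\partial\varphi(x)$. By Fact \ref{fact:near} and the hypothesis
on $A$, this set contains exactly one point of the sphere.

Hence $C:=\{G\leq\frac12|\cdot|^2\}$ is a Chebyshev set. For $a\in A$ we have
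$\Psi\geq\varphi\geq\ip\cdot a-\frac12|a|^2$, so $G(a)\leq\frac12|a|^2$. Thus
$A\subseteq C$.

Finally let $x=Ty\in X$. Then $u(y)\leq v_0$, so $\Psi(x)=\varphi(x)$. Every
$t\in C$ satisfies
\[
\ip xt-\tfrac12|t|^2\leq\ip xt-G(t)\leq\varphi(x),
\]
that is, $|x-t|\geq d_A(x)$. So the point of $A$ nearest to $x$ is $P_C(x)$.
\end{proof}

\subsection{Maps on compact sets}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $p=P_C|_X$. Chebyshev sets are closed, so $A\subseteq C$ and (i)
holds. Let $m$ be the midpoint of $x,x'\in X$. For every $c\in C$,
\[
|m-c|^2+\tfrac14|x-x'|^2=\tfrac12\big(|x-c|^2+|x'-c|^2\big)\geq\tfrac12\big(d_A(x)^2+d_A(x')^2\big).
\]
If $x$ and $x'$ have a common minimizing sequence, the right-hand side is the
infimum of the left-hand side. Equality then holds at $c=P_C(m)$. So this point is
nearest to both $x$ and $x'$, which proves (ii).

Conversely, assume (i) and (ii). Then $A$ is bounded, because
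$|p(x)|\leq|x|+d_A(x)$ on $X$. By Fact \ref{thin} and Theorem \ref{extension}, it
suffices to show that every $x\in\widehat X_A$ has exactly one nearest point in
$A$.

Write $\varphi=\varphi_A$. Let $\Gamma$ be the closed convex hull of the graph of
$\varphi|_X$, a compact set. Then $\Gamma+(\{0\}\times[0,\infty))$ is the epigraph
of a lower semicontinuous convex function. This function is the supremum of the
continuous affine functions that lie below $\varphi$ on $X$, so its value at $x$
is at most $\varphi(x)$. Hence there is a probability measure $\pi$ on $X$ with
barycenter $x$ and $\int\varphi\,d\pi\leq\varphi(x)$. Equality holds by Jensen's
inequality.

For $a\in A$ let
\[
D_a(x'):=\varphi(x')-\ip{x'}a+\tfrac12|a|^2=\tfrac12\big(|x'-a|^2-d_A(x')^2\big).
\]
These functions are nonnegative and uniformly Lipschitz, and
$D_a(x)=\int D_a\,d\pi$. So a minimizing sequence for $x$ is minimizing for every
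point of the support of $\pi$. By (ii), $p$ takes a constant value $c$ on this
support. Now $a$ is nearest to $x$ if and only if $D_a$ vanishes on the support.
By (i), this happens if and only if $a=c$.
\end{proof}

\section{The Weihrauch degree of Chebyshev projection}\label{sec:degree}

\subsection{The upper bound}

\begin{proposition}\label{upper}
$\Cheb^d\leqW\Cheb\leqW\Cheb^+\leqW\UC$.
\end{proposition}
\begin{proof}
The first two reductions only discard information. Given $x$ and a dense sequence
$(c_n)_n$ in $C$, the point $P_C(x)$ is the unique $t$ such that
\[
(\forall k)(\exists n)\,|t-c_n|<2^{-k}\quad\text{and}\quad(\forall n)\,|x-t|\leq|x-c_n| .
\]
Let $g(k)$ be the least index of a rational point at distance less than
$2^{-k-1}$ from $P_C(x)$. Then $g$ is a name of $P_C(x)$, and $\{g\}$ is
$\Sigma^1_1$ uniformly in the input. So $\UC$ finds $g$, by \cite{KMP}.
\end{proof}

\subsection{The lower bound}

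We need an effective version of Theorem \ref{extension} for $X=\{0\}$. A convex
function on a computable Hilbert space is \emph{presented} if we have a name of it
as a continuous function, together with a sequence of continuous affine functions
whose pointwise supremum it is. Each affine function is given by its gradient
vector and its constant term. A convex function that is computable together with
its gradient is presented by its tangents at a dense sequence of points. Sums and
maxima of two presented functions are presented.

\begin{lemma}\label{minima}
From a presented convex function $f$ and $n\in\N$ one can compute the minimum of
$f$ on the closed ball of radius $n$ about the origin.
\end{lemma}
\begin{proof}
Values of $f$ at a dense set of points approximate the minimum from above. Each
rational convex combination $\ell$ of the given affine functions yields the lower
bound $\ell(0)-n|\nabla\ell|$.

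Let $c$ be less than the minimum. By weak compactness, the maximum of finitely
many of the affine functions exceeds $c$ on the ball. By the minimax theorem, some
convex combination of them has minimum greater than $c$, and its coefficients can
be taken rational. So the lower bounds converge to the minimum.
\end{proof}

\begin{proposition}\label{effective}
Let $A$ be a bounded closed set with exactly one point nearest to the origin. From
a distance name of $A$ and a bound for $A$, one can compute a distance name of a
Chebyshev set $C$ such that $P_C(0)$ is this point.
\end{proposition}
\begin{proof}
We follow the proof of Theorem \ref{extension} with $X=\widehat X_A=\{0\}$ and
$v_0=1$. Below, ``computable'' means uniformly computable from the input. The Haar
basis identifies $\ell_2$ computably with $L^2(0,1)$. The rational step functions
make $Y$ a computable Hilbert space, and both $T$ and the inclusion $H\subseteq Y$
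are computable.

\emph{The function $S$.} A dense sequence in $A$ presents $\varphi$. As
$(\lambda_n)_n$ we list, with infinite repetition, all admissible functions with
rational coefficients. This is possible because admissibility now means $\mu>0$
and $\ell(0)<\varphi(0)$. The numbers $\tau_n$ and $\epsilon_n$ are obtained from
explicit Lipschitz bounds. By Lemma \ref{minima}, $\varphi_n$ is computable. The
function of $e$ that defines $\varphi_n(x)$ is strongly convex, so its minimizer
$e$ is computable. Hence so is $\nabla\varphi_n(x)=-e/\epsilon_n$.

We have $S(x,v)>c$ if and only if some partial sum of $\Theta(x,v,c)$ exceeds $1$.
We have $S(x,v)<c$ if and only if $c>\varphi(x)$ and $\Theta(x,v,c)<1$. When
$c>\varphi(x)$, we can compute an index beyond which all terms of $\Theta$ vanish.
Thus $S$ is computable, and $\Omega=\{S>\varphi\}$ is effectively open. Implicit
differentiation computes $\nabla S$ on $\Omega$. The tangents at the rational
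points of $\Omega$, together with the affine functions that present $\varphi$,
present $S$. All of them are nondecreasing in $v$.

\emph{The function $u$.} The maps in \eqref{balls} are computable on the
effectively open set $W$. In Lemma \ref{profile} we take $\chi$, $f$ and $\nu$
computable, with computable derivatives. Then $E$, $\nabla E$ and
$\partial_\sigma E$ are computable, and the constants can be computed from bounds
on finitely many derivatives of $\chi$, $f$ and $\nu$.

For fixed $r,\rho,L,z$, the points of $W$ that satisfy \eqref{patch} form an
effectively open set, so we can list rational balls with this union. Accept a pair
$(\delta,y_0)$ once the bound
\[
|q(y)-q(y_0)|\leq2\delta(\|y_0\|+\delta)\qquad(\|y-y_0\|\leq2\delta)
\]
shows that the region in the definition of a patch lies in one listed ball. The
accepted patches serve every needy point. We list each of them infinitely often,
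using idle entries while we wait.

The estimates of Step 2 give a computable choice of $\eps_k$. To evaluate $h_k$
and $\nabla h_k$ at $y$ to precision $\eps<1$, we wait until we see either
$h_{k-1}(y)<0$ or $h_{k-1}(y)>-\eps$. In the first case we use the defining
formula. In the second case $0$ is a correct answer, by \eqref{h1}. As
$|h_k|\leq2^{-k}$, the function $u$ is computable. It is presented by the tangents
of the functions $q+h_k$.

\emph{The distance function.} Substituting the affine functions for $u$ into those
for $S$ presents $F$. By \eqref{coercive} and Lemma \ref{minima}, $G$ is
computable. It is presented by the functions $t\mapsto\ip t{Ty}-F(y)$, with $y$
ranging over a dense sequence. The function minimized in \eqref{dist} is therefore
presented, and it is at least $\frac12|t|^2-|x||t|$. One more application of Lemma
\ref{minima} computes $d_C(x)$.
\end{proof}

The next proof codes information by points just outside the unit sphere, as
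Gherardi, Marcone and Pauly do for LLPO and Weak K\H{o}nig's Lemma \cite{GMP}.

\begin{theorem}\label{lower}
$\UC\leqW\Cheb^d$.
\end{theorem}
\begin{proof}
Index the standard basis of $\ell_2$ as $e_\tau$, for nonempty $\tau\in\N^{<\N}$,
and $e_{\tau,i}$, for $\tau\in\N^{<\N}$ and $i\in\N$. For a finite or infinite
sequence $\tau$ put $b_\tau:=\sum_{1\leq n\leq|\tau|}2^{-n/2}e_{\tau\restriction n}$.
For finite $\tau$ put
\[
a_{\tau,i}:=b_\tau+\sqrt{2^{-|\tau|}(1+2^{-i})}\;e_{\tau,i},\qquad\text{so that}\quad
|a_{\tau,i}|^2=1+2^{-|\tau|-i}.
\]
Given a tree $\mathcal T$ with a unique path $g$, let $A$ be the closure of
$\{a_{\tau,i}:\tau\in\mathcal T,\ i\in\N\}$.

Consider a convergent sequence of distinct points $a_{\tau_k,i_k}$ of $A$. The
coefficients of the distinct vectors $e_{\tau_k,i_k}$ tend to $0$, so
$|\tau_k|\to\infty$. For each $n$, the sequence $\tau_k\restriction n$ is
eventually constant. So the limit is $b_g$. Conversely, $b_g$ is the limit of the
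points $a_{g\restriction n,0}$. As $|b_g|=1$, it is the only point of $A$ nearest
to the origin.

We next compute $\varphi_A(x)$ for finitely supported rational $x$. Only finitely
many $e_{\tau,i}$ lie in the support of $x$. Letting $i\to\infty$, we see that the
remaining pairs $(\tau,i)$ contribute
\[
\max_{\tau\in\mathcal T}\ip x{b_\tau}-\tfrac12
\]
to the supremum. In this maximum it suffices to inspect the empty sequence and
those $\tau$ with $e_\tau$ in the support of $x$. As $\varphi_A$ is $2$-Lipschitz,
it is computable from $\mathcal T$, and so is $d_A$.

Proposition \ref{effective} now yields a distance name of a Chebyshev set $C$ with
$P_C(0)=b_g$. Finally, $g\restriction n$ is the only $\tau$ of length $n$ with
$\ip{b_g}{e_\tau}>0$, and it can be found by search.
\end{proof}

\begin{corollary}\label{degree}
$\Cheb^d\equivW\Cheb\equivW\Cheb^+\equivW\UC$.
\end{corollary}
\begin{proof}
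Combine Proposition \ref{upper} with Theorem \ref{lower}.
\end{proof}

\begin{corollary}
A subset of $\N$ is hyperarithmetic if and only if it is computable from every
name of $P_C(0)$, for some Chebyshev set $C\subseteq\ell_2$ with computable
distance function.
\end{corollary}
\begin{proof}
Every $\Sigma^1_1$ singleton is hyperarithmetic, and every hyperarithmetic set is
computable from the unique path of some computable tree \cite[Chapters I and
II]{Sac}. Apply the proofs of Proposition \ref{upper} and Theorem \ref{lower}.
\end{proof}

Theorem \ref{lower} also gives $\UC\leqW\Cheb^-$. We have not determined the exact
degree of $\Cheb^-$. The proof of Proposition \ref{upper} does not apply to it,
because with negative information ``no point of $C$ is closer'' is a $\Pi^1_1$
condition.

\section{An application: Borel functions as projections}\label{sec:borel}

Write $\ell_2=H_0\oplus H_1\oplus H_2$ with infinite-dimensional summands, and let
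$X$ be the closed unit ball of $H_0$.

\begin{theorem}\label{borel}
A map $f:X\to H_1$ is the $H_1$-component of $P_C|_X$ for some Chebyshev set $C$
if and only if it is bounded and Borel.
\end{theorem}
\begin{proof}
For every Chebyshev set $C$, the map $P_C$ is bounded on bounded sets and has a
closed graph. It is therefore Borel, by Souslin's theorem \cite[14.12]{Kec}.

Conversely, let $f$ be bounded and Borel. There is a finer Polish topology
$\mathcal O$ on $X$ for which $f$ is continuous \cite[13.11]{Kec}. The space
$(X,\mathcal O)$ is homeomorphic to a closed subset of $\R^\N$ \cite[4.17]{Kec}.
The map
\[
(s_n)_{n\geq1}\mapsto\big(2^{-n/2}\,\mathbf 1_{[s_n,s_n+1]}\big)_{n\geq1}
\]
is a homeomorphism of $\R^\N$ onto a closed subset of the unit sphere of
$\bigoplus_nL^2(\R)$. So there is a homeomorphism $j$ of $(X,\mathcal O)$ onto a
closed subset of the unit sphere of $H_2$. Fix $M>\sup|f|$ and put
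\[
p(x):=x+f(x)+\sqrt{M^2-|f(x)|^2}\;j(x),\qquad A:=p(X).
\]

The set $A$ is bounded. It is also closed. Indeed, if $p(x_n)$ converges, then so
does $j(x_n)$. Hence $x_n$ converges in $\mathcal O$ to some $x$, and
$p(x_n)\to p(x)$.

For $x,x'\in X$ we have $|x-p(x')|^2=|x-x'|^2+M^2$. So $p(x)$ is the only point of
$A$ nearest to $x$. As $X$ is closed and convex, $\widehat X_A=X$, and $X$ is thin
by Fact \ref{thin}. Theorem \ref{extension} gives a Chebyshev set $C$ with
$P_C|_X=p$.
\end{proof}

\begin{corollary}\label{baire}
Let $e_0,e_1\in\ell_2$ be orthonormal. For every bounded Borel $f:[0,1]\to\R$
there is a Chebyshev set $C$ with $\ip{P_C(se_0)}{e_1}=f(s)$ for all $s\in[0,1]$.
In particular, no countable ordinal bounds the Baire classes of the projection
operators of Chebyshev sets in $\ell_2$.
\end{corollary}
\begin{proof}
Choose the decomposition with $e_0\in H_0$ and $e_1\in H_1$, and apply Theorem
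\ref{borel} to $x\mapsto f(|x|)e_1$. Characteristic functions of Borel subsets of
$[0,1]$ have arbitrarily high countable Baire class \cite[22.4 and 24.3]{Kec}.
\end{proof}

\end{document}
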